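\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\GL}{GL}

\title[Reflexive ideals of cubic regular algebras]{A short proof of the classification of reflexive ideals of cubic Artin--Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Naeghel and Marconnet parametrized the reflexive graded right ideals of sufficiently general cubic Artin--Schelter regular algebras by smooth varieties. We give a short proof, using monads whose shape is preserved by duality. Stability is a degree count, smoothness is the Jacobian criterion, and nonemptiness comes from a bidiagonal matrix. The proof does not need an uncountable field, and it gives affineness for more algebras.
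\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. Let $A$ be a \emph{cubic algebra}: a three-dimensional Artin--Schelter regular algebra with two generators $x,y$ of degree one and two cubic relations $f_1,f_2$.

The multilinearized relations cut out a subscheme $\Gamma\subset(\PP^1)^3$. It projects isomorphically onto a subscheme $E$ of the first two factors, and $E$ has an automorphism $\sigma$ with $\sigma(p_0,p_1)=(p_1,p_2)$ for $(p_0,p_1,p_2)\in\Gamma$. One calls $A$ \emph{elliptic} if $E$ is a divisor of bidegree $(2,2)$ \cite{ATV1}. Put $L_0=\OO(1,0)|_E$ and $L_i=(\sigma^i)^*L_0$.

Let $R(A)$ be the set of nonzero reflexive graded right ideals, up to isomorphism and shift. Each class has a unique shift $I$ for which $\dim A_j-\dim I_j$ is a constant $n_e$ for large even $j$ and a constant $n_o$ for large odd $j$ (see \S2). We call $(n_e,n_o)$ its \emph{invariants}. Put
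\[
N=\{(n_e,n_o)\in\mathbb N^2 : n_e\ge (n_e-n_o)^2\}.
\]
As in \cite{DM}, varieties are not required to be irreducible.

\begin{theorem}\label{main}
Let $A$ be a cubic algebra.
\begin{enumerate}
\item[(a)] The classes in $R(A)$ with invariants $(n_e,n_o)$ are in natural bijection with the points of a smooth quasi-projective variety $D_{(n_e,n_o)}$, every component of which has dimension $2(n_e-(n_e-n_o)^2)$. It is empty unless $(n_e,n_o)\in N$.
\end{enumerate}
Suppose moreover that $A$ is elliptic and that
\begin{equation}\tag{$*$}
L_2\otimes L_0^{-1}\ \text{has infinite order in }\Pic E.
\end{equation}
\begin{enumerate}
\item[(b)] $D_{(n_e,n_o)}$ is nonempty for every $(n_e,n_o)\in N$.
\item[(c)] $D_{(n_e,n_o)}$ is affine if $E$ is smooth, and more generally if $E$ contains no line of either ruling of $\PP^1\times\PP^1$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
The main theorem of De Naeghel and Marconnet \cite[Theorem 1]{DM} asserts (a) and (b) when $k$ is uncountable, $A$ is elliptic and $\sigma$ has infinite order. It asserts (c) when in addition $A$ is of generic type A, in which case $E$ is smooth.

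Their standing convention \cite[Convention 2.11]{DM} is that $A$ has been replaced by a Zhang twist whose relations satisfy
\begin{equation}\label{cyc}
xf_1+yf_2=f_1x+f_2y .
\end{equation}
Algebras of type A already have this form. Under \eqref{cyc}, infinite order of $\sigma$ is equivalent to $(*)$, by Proposition \ref{hyp}. So Theorem \ref{main} contains their theorem. If the convention is dropped, all their assertions except nonemptiness still follow from Theorem \ref{main}, and nonemptiness becomes false (Example \ref{counter}).

The analogous classification for quadratic algebras is due to De Naeghel and Van den Bergh \cite{DV} and to Nevins and Stafford \cite{NS}. Rains \cite[Theorem 10.26]{R} later constructed smooth projective moduli spaces of rank one torsion-free sheaves on a much larger class of noncommutative surfaces, by means of an extensive general theory. We use none of these classification results.

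\subsection*{What is new}
The proof in \cite{DM} establishes stability through a study of conic modules, an induction on the invariants and a cardinality argument. It obtains smoothness by comparing a determinantal dimension estimate with tangent spaces. Nonemptiness comes from a classification of Betti numbers and Hilbert series, together with a result on partitions.

Here these three steps become a degree count (Lemma \ref{stable}), the surjectivity of one differential (\S4), and one explicit matrix (\S5). As by-products, $k$ may be countable, part (a) needs no hypothesis on $(E,\sigma)$, and part (c) extends beyond generic type A.

Building monads by universal extensions is Horrocks's method. Their use in constructing moduli follows Dr\'ezet and Le Potier \cite{DLP}. See \cite{NS,FGIK} for noncommutative planes, \cite{BGK} for a quadric attached to the Weyl algebra, and \cite{M} for the commutative quadric. Proving affineness with an auxiliary line bundle on $E$ is an idea of \cite{DV}, and the determinant argument of Lemma \ref{detect} comes from \cite{ATV2}.

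\section{Background}

A \emph{sheaf} is an object of $\qgr A$, the category of finitely generated graded right modules modulo finite-dimensional ones. Write $\pi$ for the quotient functor, $\OO=\pi A$ and $D^b=D^b(\qgr A)$. We use the following standard facts, which apply equally to $A^{\mathrm{op}}$.

\begin{enumerate}
\item[(S1)] $A$ is a noetherian domain with Hilbert series $h_A=(1-t)^{-2}(1-t^2)^{-1}$. The resolution of $k$ gives an exact sequence
\[
0\to\OO(-2)\to\OO(-1)^2\to\OO(1)^2\to\OO(2)\to0,
\]
whose dual is the corresponding sequence for $A^{\mathrm{op}}$. For finitely generated graded $M$, the module $\Ext^3_A(M,A)$ is finite-dimensional \cite{AS,ATV1,ATV2}.

\item[(S2)] $\Hom(\OO,\OO(j))=A_j$ and $\Ext^1(\OO,\OO(j))=0$ for all $j$. All higher Ext groups vanish if $j\ge-3$ \cite[Theorem 8.1]{AZ}.

\item[(S3)] Serre duality holds: $\Ext^i(F,G)\cong\Ext^{2-i}(G,F_\nu(-4))^*$, where $F_\nu$ is the twist of $F$ by a fixed graded automorphism of $A$ \cite[\S\S2.3, 2.6]{DV}.
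\end{enumerate}

\subsection*{Numerical invariants}
For $F=\pi M$, the Laurent polynomial $q_F=h_M/h_A$ is well defined modulo $(1-t)^2(1-t^2)$. It is additive, so it extends to $D^b$. Put
\[
\rk F=q_F(1),\qquad \deg F=-q_F'(1).
\]
Then $\rk$ is the usual rank, and $\deg F(j)=\deg F+j\rk F$. A sheaf of rank zero has degree $\lim_{t\to1^-}2(1-t)^2h_M(t)\ge0$.

If $\deg F=0$, write $q_F=\rk F-(1-t)^2s(t)$. Define the invariants $n_e$ and $n_o$ of $F$ as the sums of the coefficients of $s$ in even and in odd degrees. For $F=\pi M$ and $j\gg0$ we get
\begin{equation}\label{hilb}
\dim M_j=\rk F\cdot\dim A_j-\begin{cases}n_e&j\text{ even},\\ n_o&j\text{ odd}.\end{cases}
\end{equation}
In rank one, degree zero is exactly the normalization of \S1, and
\begin{equation}\label{inv}
n_e+n_o=-\tfrac12q_F''(1),\qquad 1-4(n_e-n_o)=q_F(-1).
\end{equation}

\subsection*{Line bundles}
By the Gorenstein condition, $\RHom_A(-,A)$ induces a rank-preserving duality $F\mapsto F^\vee$ between $D^b$ and $D^b(\qgr A^{\mathrm{op}})$. Call a sheaf $F$ a \emph{bundle} if $F^\vee$ is also a sheaf.

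The functor $\pi$ is an equivalence from reflexive modules to bundles. Indeed, a reflexive module $M$ is a second syzygy. So it has projective dimension at most one, and $\Ext^1_A(M,A)$ is finite-dimensional by (S1). Hence $\pi M$ is a bundle, and $M=\bigoplus_j\Hom(\OO,\pi M(j))$ by (S2). Conversely, a bundle $\pi M$ equals $\pi(M^{**})$.

Thus $R(A)$ is the set of isomorphism classes of line bundles (bundles of rank one) of degree zero. If $I$ is any line bundle, then
\begin{equation}\label{slope}
F\subset I^m\quad\Longrightarrow\quad \deg F\le \rk F\cdot\deg I .
\end{equation}
For $m=1$ this holds because $F=0$ or $\rk(I/F)=0$, and the general case follows by induction on $m$. Together with (S3), this shows for line bundles $I,J$ that
\begin{equation}\label{van}
\begin{aligned}
\Hom(I,J)&=0&&\text{if }\deg I>\deg J,\\
\Ext^2(I,J)&=0&&\text{if }\deg I<\deg J+4 .
\end{aligned}
\end{equation}

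\section{Monads}

Split the sequence in (S1) into
\begin{equation}\label{Z}
0\to\OO(-2)\to\OO(-1)^2\to Z\to0,\qquad 0\to Z\to\OO(1)^2\to\OO(2)\to0 .
\end{equation}
Then $Z$ is a line bundle with $q_Z=1-(1-t)^2$, and $Z^\vee$ is the corresponding line bundle for $A^{\mathrm{op}}$.

\begin{lemma}\label{exc}
The sequence $\OO(-1),\OO,Z,\OO(1)$ is a full strong exceptional collection in $D^b$, and $\RHom(\OO,Z)=0$. For $X=\OO$ or $Z$, the spaces $\Hom(\OO(-1),X)$ and $\Hom(X,\OO(1))$ have dimension two.
\end{lemma}

\begin{proof}
By (S2), the first sequence in \eqref{Z} gives $\RHom(\OO(j),Z)=k^2,0,0$ for $j=-1,0,1$. The second gives $\RHom(Z,\OO(j))=0,0,k^2$ for $j=-1,0,1$. Using the first sequence twice more, $\RHom(Z,Z)=\RHom(Z,\OO(-2))[1]=k$.

The four objects generate $\OO(2)$, and hence all $\OO(j)$ by the shifts of the sequence in (S1). So they generate $D^b$.
\end{proof}

A \emph{Kronecker complex} is a complex
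\[
C:\quad \OO(-1)^n\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }\OO(1)^{n'},\qquad W=\OO^a\oplus Z^b,
\]
in degrees $-1,0,1$. Its dual is a Kronecker complex for $A^{\mathrm{op}}$. We have $\deg C=n-n'$. If $n=n'$, then $q_C=(a+b-2n)-(1-t)^2(b+nt^{-1})$, so
\begin{equation}\label{type}
\rk C=a+b-2n,\qquad (n_e,n_o)=(b,n).
\end{equation}

Call $C$ a \emph{monad} if $\beta$ and $\alpha^\vee$ are surjective. This forces $\beta^\vee$ and $\alpha$ to be injective. So $C$ is a monad exactly when $C$ and $C^\vee$ have cohomology only in degree zero, that is, when $C$ is isomorphic in $D^b$ to a bundle.

By Lemma \ref{exc}, the ordinary complex $\Hom^\bullet(C,C')$ of two Kronecker complexes computes $\RHom(C,C')$, and it vanishes in negative degrees. Hence morphisms $C\to C'$ in $D^b$ are just chain maps.

\begin{lemma}\label{monad}
Every line bundle $I$ of degree zero is the cohomology of a monad, unique up to isomorphism. Its multiplicities are
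\begin{equation}\label{mult}
n=n'=n_o,\qquad b=n_e,\qquad a=2n_o+1-n_e .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{van}, both $\RHom(\OO(1),I)$ and $\RHom(I,\OO(-1))$ are concentrated in degree one. The universal extension
\[
0\to I\to Q\to\OO(1)^{n'}\to0
\]
therefore satisfies $\RHom(\OO(1),Q)=0$ and $\RHom(Q,\OO(-1))=\RHom(I,\OO(-1))$. Next, the universal extension
\[
0\to\OO(-1)^n\to W\to Q\to0
\]
satisfies $\RHom(\OO(1),W)=0=\RHom(W,\OO(-1))$.

By Lemma \ref{exc}, the sheaf $W$ lies in the subcategory generated by the mutually orthogonal exceptional objects $\OO$ and $Z$. So $W\cong\OO^a\oplus Z^b$, and we have a monad. It is unique because morphisms in $D^b$ are chain maps. Finally, $\deg I=0$ and \eqref{type} give \eqref{mult}.
\end{proof}

\section{The moduli spaces}

Fix $(n_e,n_o)$ and define $n,a,b$ by \eqref{mult}. If one of these is negative, there are no line bundles with these invariants, and we put $D_{(n_e,n_o)}=\emptyset$. Otherwise let
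\[
H=\Hom(\OO(-1)^n,W)\oplus\Hom(W,\OO(1)^n),
\]
with the natural action of $G=\GL_n\times\GL_a\times\GL_b\times\GL_n$.

Let $Y\subset H$ be the closed subscheme defined by $\beta\alpha=0$, and let $Y^\circ\subset Y$ be the set of monads. A map of graded modules to $A(1)^n$ is surjective in $\qgr A$ exactly when it is surjective in some degree $\ge0$, so $Y^\circ$ is open in $Y$. By Lemma \ref{monad}, taking cohomology identifies the $G$-orbits in $Y^\circ$ with the classes in $R(A)$ having invariants $(n_e,n_o)$.

By Lemma \ref{exc}, $H$ is the space of representations of dimension $(n,a,b,n)$ of an acyclic quiver, namely a square with two arrows along each side. The subrepresentations of $C\in Y$ are its Kronecker subcomplexes
\[
C':\quad\OO(-1)^m\to W'\to\OO(1)^{m'} .
\]
Put $\theta(C')=m'-m$. Recall that $C$ is \emph{$\theta$-stable} if $\theta(C')>0$ whenever $0\ne C'\ne C$.

\begin{lemma}\label{stable}
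Every $C\in Y^\circ$ is $\theta$-stable.
\end{lemma}

\begin{proof}
Let $I$ be the cohomology of $C$, and regard $\OO(-1)^n$ as a subsheaf of $W$. Given $0\neq C'\neq C$, put $P=W'\cap\OO(-1)^n$ and $K=W'\cap\ker\beta$. Then
\[
\OO(-1)^m\subset P\subset\OO(-1)^n,\qquad K/P\subset I,\qquad W'/K\subset\OO(1)^{m'} .
\]
Applying \eqref{slope} to the three factors of $W'$ gives
\[
0=\deg W'\le-\rk P+0+m'\le m'-m .
\]

Suppose that $m'=m$. Then $\rk P=m$, and so $P$ equals the direct summand $\OO(-1)^m$ of $\OO(-1)^n$. This says that the first map of $C/C'$ is injective. The second map is surjective, so $C/C'$ is isomorphic to a sheaf of degree zero.

If this sheaf had rank zero, its invariants would be $\le0$ by \eqref{hilb}. Then \eqref{type} would force all terms of $C/C'$ to vanish. Hence $\rk(C/C')\ge1$.

The same argument applies to the subcomplex $(C/C')^\vee$ of the monad $C^\vee$, whose quotient is $(C')^\vee$. It gives $\rk C'\ge1$. These two inequalities contradict $\rk C=1$.
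\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The scheme $Y$ is the zero fibre of
\[
\mu:H\to\Hom(\OO(-1)^n,\OO(1)^n),\qquad(\alpha,\beta)\mapsto\beta\alpha .
\]
At a monad $C$ with cohomology $I$, the differential $d\mu(\alpha',\beta')=\beta\alpha'+\beta'\alpha$ is the last differential of $\Hom^\bullet(C,C)$. Its cokernel is $\Ext^2(I,I)$, which vanishes by \eqref{van}. Since $\dim A_2=4$, the scheme $Y^\circ$ is smooth of pure dimension $4n(2n+1)-4n^2$.

By King \cite{K}, the $\theta$-stable locus in $H$ is open and has a quasi-projective geometric quotient. The group $G/k^*$ acts freely there, so the quotient map is a principal bundle \cite{L}. By Lemma \ref{stable},
\[
D_{(n_e,n_o)}:=Y^\circ/G
\]
is a smooth locally closed subvariety of this quotient. It has pure dimension
\[
4n^2+4n-(2n^2+a^2+b^2-1)=2\bigl(n_e-(n_e-n_o)^2\bigr).
\]
If it is nonempty, then this number, $n_e=b$ and $n_o=n$ are all nonnegative. So $(n_e,n_o)\in N$.
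\end{proof}

\section{Nonemptiness and affineness}

From now on $A$ is elliptic. We need one more standard fact \cite{ATV1,AV}.

\begin{enumerate}
\item[(S4)] There is a normal element $g\in A_4$ such that $A/gA$ is the twisted homogeneous coordinate ring $\bigoplus_{j\ge0}H^0(E,L_0\otimes\dots\otimes L_{j-1})$. The category $\qgr(A/gA)$ is equivalent to the category of coherent sheaves on $E$.
\end{enumerate}

Thus $M\mapsto M/Mg$ induces a right exact functor $F\mapsto F|_E$. It preserves short exact sequences of torsion-free sheaves, and for $j\ge 0$
\[
\OO(-j)|_E=(L_0\otimes\dots\otimes L_{j-1})^{-1},\qquad \OO(j)|_E=L_{-j}\otimes\dots\otimes L_{-1}.
\]
There is a similar functor for left modules, and restriction commutes with duality for maps between sums of the $\OO(j)$. By \eqref{Z}, $Z|_E$ is a line bundle of degree zero, and the compatibility with duality extends to $Z$.

\begin{lemma}\label{detect}
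Assume $(*)$. A map in $\qgr A$ or $\qgr A^{\mathrm{op}}$ is surjective if its restriction to $E$ is surjective.
\end{lemma}

\begin{proof}
The two cases are symmetric. Let $\pi M$ be the cokernel, so that $M/Mg$ is finite-dimensional. Then $g:M_j\to M_{j+4}$ is surjective for large $j$, and hence bijective for large $j$.

For $r\gg0$, the module $M'=\bigoplus_{i=0}^3M(r+i)_{\ge0}$ therefore has no $g$-torsion and has constant Hilbert function, say $m$. A finite free resolution of $M'$ restricts to an exact complex of vector bundles on $E$, which has trivial determinant. Since $h_{M'}/h_A=m(1-t-t^2+t^3)$, this determinant is $(L_0\otimes L_2^{-1})^{m}$. So $m=0$ by $(*)$, and $\pi M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $c\ge1$ and $r\ge0$. Put $a_0=\dots=a_{c-1}=c$ and $a_c=c+r$. Consider a bidiagonal matrix
\[
\psi=\begin{pmatrix}u_1&v_1&&\\&\ddots&\ddots&\\&&u_c&v_c\end{pmatrix}:\ \bigoplus_{i=0}^{c}A(a_i)\longrightarrow\bigoplus_{i=1}^{c}A(a_i+1).
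\]
All its entries have positive degree, and the linear systems $A_j$ have no base points on $E$. So we can choose the $2c$ entries successively in such a way that each has finitely many zeros on $E$, as a map of line bundles, and no two have a common zero.

At each point of $E$, either all the $u_i$ or all the $v_i$ are then nonzero. So $\psi|_E$ is surjective, and by Lemma \ref{detect} so is $\pi\psi$. The kernel $I$ of $\psi$ is reflexive, being the kernel of a map of free modules, and
\[
q_I\equiv c\,t^{-c}-(c-1)t^{-c-1}+t^{-c-r}-t^{-c-r-1}.
\]
It has rank one and degree zero. By \eqref{inv}, its invariants are determined by
\[
n_e+n_o=\tfrac12c(c+1)+r,\qquad 1-4(n_e-n_o)=(-1)^c\bigl(2c-1+2(-1)^r\bigr).
\]
Given a nonzero pair $(n_e,n_o)\in N$, put $d=n_e-n_o$. These equations are solved by
\[
(c,r)=\begin{cases}
(2d-1,\ 2(n_e-d^2))&\text{if }d>0,\\
(-2d,\ 2(n_e-d^2))&\text{if }d<0,\\
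(1,\ 2n_e-1)&\text{if }d=0 .
\end{cases}
\]
The pair $(0,0)$ is realized by $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
For $C\in Y$, the line bundle $\Delta=\det(C|_E)$ has degree zero and does not depend on $C$. Choose a line bundle $U$ on $E$ such that
\begin{enumerate}
\item[(i)] $\Delta\otimes U$ has no cohomology;
\item[(ii)] $\OO(1)|_E\otimes U$ and $(\OO(-1)|_E\otimes U)^{-1}$ are globally generated and have $H^1=0$.
\end{enumerate}
If $E$ is smooth, any $U\not\cong\Delta^{-1}$ of degree zero will do, since the bundles in (ii) then have degree two. We treat the other curves in the last paragraph.

We claim that
\begin{equation}\label{acyc}
Y^\circ=\{C\in Y: R\Gamma(E,C|_E\otimes U)=0\}.
\end{equation}
If $C$ is a monad, then $C|_E$ is quasi-isomorphic to a line bundle, which must be $\Delta$. So the vanishing follows from (i).

Conversely, assume the vanishing. The hypercohomology spectral sequence degenerates on a curve, so $\coker(\beta|_E)\otimes U$ has no sections. It is globally generated by (ii), so it is zero. Thus $\beta$ is surjective by Lemma \ref{detect}. Since $\omega_E\cong\OO_E$, Serre duality gives $R\Gamma(E,C^\vee|_E\otimes U^{-1})=0$, and the same argument shows that $\alpha^\vee$ is surjective. This proves \eqref{acyc}.

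For every $C\in Y$, the complex $R\Gamma(E,C|_E\otimes U)$ has Euler characteristic zero. By (ii), it has cohomology only in degrees $0$ and $1$. By cohomology and base change, it is therefore computed locally on $Y$ by a square matrix of regular functions. So \eqref{acyc} shows that $Y^\circ$ is locally the nonvanishing locus of one function. Hence $Y^\circ\to Y$ is an affine morphism, and $Y^\circ$ is affine. Its geometric quotient by the reductive group $G$ is then affine too.

It remains to find $U$ when $E$ is singular but contains no line. Conditions (i) and (ii) are open on the irreducible group $\Pic^0E$, so it suffices to satisfy them separately. Condition (ii) holds for $U=\OO_E$. Condition (i) holds for $U=\Delta^{-1}\otimes L_1\otimes L_0^{-1}$, because $L_1\otimes L_0^{-1}=\OO(-1,1)|_E$ has no cohomology. Every component of $E$ has bidegree $(1,1)$ or $(2,2)$, so all the $L_i$ have the same multidegree. This $U$ therefore has multidegree zero and lies in $\Pic^0E$.
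\end{proof}

\section{The hypothesis on $\sigma$}

Theorem \ref{main} is now proved. We finish by matching $(*)$ with the hypothesis of \cite{DM}. For smooth $E$ this is immediate: an automorphism of infinite order is a translation by a non-torsion point $\xi$, and $L_2\otimes L_0^{-1}$ corresponds to $\pm4\xi$. The next proposition covers all $E$. For the analogous question about quadratic algebras, see \cite{IM}.

\begin{proposition}\label{hyp}
Let $A$ be elliptic with relations satisfying \eqref{cyc}. Then $(*)$ holds if and only if $\sigma$ has infinite order.
\end{proposition}

\begin{proof}
Restricting the sequence in (S1) to $E$ and taking determinants gives $L_3\otimes L_1^{-1}\cong L_2\otimes L_0^{-1}$. Hence $L_{2m}\otimes L_0^{-1}\cong(L_2\otimes L_0^{-1})^m$. So $(*)$ implies that $\sigma$ has infinite order.

Suppose that $\sigma$ has infinite order but $L_{2m}\cong L_0$ for some $m>0$. The first projection is given by the complete linear system of $L_0$, so $\mathrm{pr}_1\sigma^{2m}=\gamma\,\mathrm{pr}_1$ for some $\gamma\in\mathrm{PGL}_2$. Since $\mathrm{pr}_2=\mathrm{pr}_1\sigma$, we have $\sigma^{2m}=(\gamma,\gamma)|_E$. Thus $\gamma$ has infinite order. In a suitable coordinate $z=y/x$, it is either $z\mapsto\lambda z$ with $\lambda$ not a root of unity, or $z\mapsto z+1$.

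The map $(\gamma,\gamma,\gamma)$ preserves $\Gamma$, and hence the space $\mathcal R$ of relations. So it preserves the line $(A_1\otimes\mathcal R)\cap(\mathcal R\otimes A_1)$. This line is spanned by the tensor $w=xf_1+yf_2$, which is cyclically invariant by \eqref{cyc}. Put
\[
w_\rho=x^2y^2+xy^2x+y^2x^2+yx^2y+\rho(xyxy+yxyx).
\]
If $\gamma(z)=\lambda z$, then $w$ is homogeneous in $y$. If $\gamma(z)=z+1$, then $w\in kx^4+kw_{-2}$, because the cyclic tensors form the $\mathrm{SL}_2$-module $S^4A_1\oplus kw_{-2}$.

The domain $A$ has no monomial relation. So in both cases we may scale $w$ to be $w_\rho+\kappa x^4$, where $\kappa=0$ or $\rho=-2$. The relations are then
\[
f_1=xy^2+\rho\,yxy+y^2x+\kappa x^3,\qquad f_2=x^2y+\rho\,xyx+yx^2 .
\]
In affine coordinates, $\sigma$ is therefore the restriction of the linear map
\[
S(z_0,z_1)=(z_1,-z_0-\rho z_1)
\]
to the conic $\rho(z_0^2+\rho z_0z_1+z_1^2)=\kappa$. Here $\rho\neq0$ because $A$ is elliptic.

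The ideal of this conic contains no nonzero polynomial of degree $\le1$. So $S^{2m}=(\gamma,\gamma)$ on the whole affine plane. This is impossible for both forms of $\gamma$, since $S$ is linear of determinant one.
\end{proof}

Contrary to \cite[Remark 2.12]{DM}, the property that $\sigma$ has infinite order is not invariant under Zhang twists. Without \eqref{cyc}, it does not imply nonemptiness.

\begin{example}\label{counter}
Let $A$ have the relations
\[
x^2y+2xyx+4yx^2,\qquad xy^2+2yxy+4y^2x .
\]
It is regular, being a Zhang twist of the type A algebra obtained by replacing all coefficients by $1$. In affine coordinates, $E$ is given by $4z_0^2+2z_0z_1+z_1^2=0$, and $\sigma(z_0,z_1)=(z_1,-4z_0-2z_1)$. So $\sigma^3$ is multiplication by $8$. Thus $A$ is elliptic and $\sigma$ has infinite order.

One checks directly that there is a graded module $M$ with basis $e_j,\ e_jx,\ e_jy$ for $j\in\mathbb Z$, where $\deg e_j=2j$ and
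\[
e_jx^2=e_jy^2=0,\qquad e_jyx=e_{j+1},\qquad e_jxy=-2e_{j+1}.
\]
It satisfies $M=MA_1$ and $\dim M_j=(3-(-1)^j)/2$.

Let $I$ be reflexive of rank one and degree zero. It has projective dimension at most one, and $\Ext^1_A(I,A)$ is finite-dimensional. Hence $\Ext^1_A(I,M)=M\otimes_A\Ext^1_A(I,A)=0$. A free resolution of $I$ now shows that the space of degree zero maps $I\to M$ has dimension
\[
\tfrac12\bigl(3q_I(1)-q_I(-1)\bigr)=1+2(n_e-n_o).
\]
So $n_e\ge n_o$. In particular $D_{(1,2)}$ is empty, although $(1,2)\in N$.
\end{example}

\end{document}
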